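\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}[1][Proof]{\noindent\textbf{#1.} }
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\begin{document}

\title{Well-posedness beyond blow-up, Dirac masses and critical mass for a one-dimensional quasilinear parabolic-parabolic chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions to the one-dimensional parabolic-parabolic Keller--Segel system with an integrable diffusivity may blow up in finite time. We prove that each of them has a unique global continuation as a measure. It depends on the data in a Lipschitz way and does not depend on how the diffusion is regularized. For a class of diffusivities containing $(1+u)^{-p}$, $1<p\le2$, the singular part consists at almost every time of Dirac masses with a universal surrounding profile, and every solution converges to a steady state. When the signal is not degraded, an explicit critical mass decides whether Dirac masses can persist. The key estimate is that finite energy dissipation bounds the time derivative of the signal in $L^1_tL^\infty_x$, even when the cell density is only a measure.
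\end{abstract}

\section{Introduction}

This paper describes what happens to the solutions of a parabolic-parabolic Keller--Segel system \cite{KS} after they blow up. The cell density $u$ and the rescaled concentration $v$ of the attractant solve
\begin{align}
\partial_tu&=\partial_x\big(a(u)\partial_xu-u\,\partial_xv\big)&&\text{in }(0,\infty)\times(0,1),\label{u}\\
\e\,\partial_tv&=D\,\partial_x^2v-\gamma v+u-M&&\text{in }(0,\infty)\times(0,1),\label{v}\\
a(u)\partial_xu&=\partial_xv=0&&\text{on }(0,\infty)\times\{0,1\},\label{bc}\\
(u,v)(0)&=(u_0,v_0)&&\text{in }(0,1).\label{ic}
\end{align}
We assume throughout that
\begin{equation}\label{hyp}
\e,D,M>0,\qquad\gamma\ge0,\qquad0<a\in C^2(\RR),\qquad A_\infty:=\int_0^\infty a(r)\,dr<\infty .
\end{equation}
The pressure $A(u):=\int_0^ua(r)\,dr$ then stays below $A_\infty$ however crowded the cells are, and it cannot always balance their attraction. Cie\'slak and Lauren\c cot \cite{CL} proved that, if $a(r)\le c(1+r)^{-p}$ with $p>1$, suitably concentrated solutions of large mass blow up in finite time when $\e M$ and $v_0$ are small. Their proof is by contradiction. It does not say what the singularity is, whether the model still determines the evolution afterwards, or whether lasting aggregates of cells are formed.

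Much has since been learned about the occurrence of blow-up when $\e>0$. We refer to \cite{Wi,CS,CaF1} for radial solutions in higher dimensions and to \cite{CF,CaF2} for critical nonlinearities in dimension one. Profiles at the blow-up time are studied in \cite{HV,Fu}. Far less is known about later times. For the planar parabolic-elliptic system, measure-valued continuations are constructed in \cite{DS,LSV}, and \cite{LSV} shows that they may depend on the regularization. For $\e>0$, Zhigun \cite{Zh} obtains global generalized supersolutions, without uniqueness, while the uniqueness theorem of Carrillo, Lisini and Mainini \cite{CLM} concerns bounded densities. We know of no published well-posedness theorem beyond blow-up for a parabolic-parabolic Keller--Segel system.

The closest results concern scalar equations on the line. Fornaro, Lisini, Savar\'e and Toscani \cite{FLST} construct measure solutions for a bounded pressure and a prescribed potential. Carrillo, Hopf and Rodrigo \cite{CHR} describe condensation in a Fokker--Planck equation with superlinear drift. Aggregation without diffusion, with an instantaneous interaction, is treated in \cite{JV,BCDP}. These works use convexity, a comparison principle or a one-sided Lipschitz bound on the drift. None of these is given in advance when $\e>0$, because the drift then depends on the whole past of a measure.

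\medskip

Like \cite{CL2,FLST,CHR}, we use the mass as the independent variable. We allow initial data such that
\begin{equation}\label{data}
u_0\text{ is a measure on }[0,1],\quad u_0\ge0,\quad u_0([0,1])=M,\quad v_0\in H^1(0,1),\quad\int_0^1v_0\,dx=0,
\end{equation}
and call them \emph{regular} if also $u_0\in H^1(0,1)$. A non-negative measure $u$ of mass $M$ is described by
$$U(x):=u([0,x])\qquad\text{or by}\qquad X(m):=\inf\{x:\ U(x)>m\},\quad 0<m<M .$$
Thus $\int\psi\,du=\int_0^M\psi(X)\,dm$, and atoms of $u$ correspond to intervals on which $X$ is constant. We identify $(u,v)$ with the element $w=(X,v)$ of the Hilbert space
$$\HH:=L^2(0,M)\times L^2(0,1),\qquad|w|^2:=\|X\|_2^2+\e\|v\|_2^2 .$$
The distance in $\HH$ combines the Wasserstein distance for $u$ with the $L^2$ distance for $v$, as in \cite{BL,CLM}. Define a continuous non-increasing function $\vp$ on $(0,\infty)$ by
$$\vp(A(r)):=1/r\quad\text{for }r>0,\qquad\vp(P):=0\quad\text{for }P\ge A_\infty .$$

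\begin{defn}\label{def}
A solution on $[0,T]$ is a function $w=(X,v)\in H^1(0,T;\HH)$ with the following properties. It takes the initial value \eqref{ic}, $v\in L^\infty(0,T;H^1(0,1))$, and $\int_0^1v\,dx=0$. Moreover, there is $P\in L^2(0,T;H^1(0,M))$ such that, for almost every $t$, we have $P(t)>0$ on $[0,M]$ and
\begin{align}
D\,\partial_xv&=Z-U,&Z(t,x)&:=\int_0^x(\e\,\partial_tv+\gamma v+M)(t,x')\,dx',\label{s1}\\
X(t,m)&=\int_0^m\vp(P(t,m'))\,dm',&X(t,M)&=1,\label{s2}\\
\partial_tX+\partial_mP&=q/D,&q(t,m)&:=Z(t,X(t,m))-m.\label{s3}
\end{align}
A global solution is a solution on $[0,T]$ for all $T>0$. A steady state is a solution which does not depend on time.
\end{defn}

Equation \eqref{s1} is \eqref{v} integrated once. For a classical solution, $P=A(u(X))$ and $q=D\,\partial_xv(X)$, and \eqref{s3} is \eqref{u}. The only new rule is that the pressure may exceed $A_\infty$, and that the cells then occupy no volume.

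\begin{thm}\label{T1}
Assume \eqref{hyp} and \eqref{data}. Then \eqref{u}--\eqref{ic} has a unique global solution. In addition:
\begin{itemize}
\item[(i)] Any two solutions satisfy $|w_1(t)-w_2(t)|\le Ce^{Ct}|w_1(0)-w_2(0)|$ for $t\ge0$. The constant depends only on $\e,D,\gamma,M,A_\infty$ and a bound for the $H^1$-norms of the initial signals.
\item[(ii)] For regular data, the solution agrees with the classical one on the maximal existence interval $[0,T_m)$ of the latter.
\item[(iii)] Fix regular data, and let positive functions $a_n\in C^2(\RR)$ converge to $a$ locally uniformly on $[0,\infty)$. Suppose that the classical solutions $w_n$ with diffusivity $a_n$ are global, as is the case if $\inf a_n>0$ for each $n$. Then $w_n\to w$ in $C([0,T];\HH)$ for all $T>0$.
\end{itemize}
\end{thm}

The next result identifies the singularities. We write $\langle\partial_xv\rangle$ for the mean of the two one-sided derivatives of $v$.

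\begin{thm}\label{T2}
Assume \eqref{hyp} and \eqref{data}.
\begin{itemize}
\item[(i)] There is a continuous function $\rho:(0,\infty)\times[0,1]\to(0,\infty]$ such that $u(t)=\rho(t)\,dx+u^s(t)$ for all $t>0$, where $u^s(t)\ge0$ is carried by the closed null set $\{\rho(t)=\infty\}$. For regular data, $T_m$ is the first time at which $\rho$ takes the value $\infty$. If $\psi\in C^2([0,1])$ and $\psi'(0)=\psi'(1)=0$, then
\begin{equation}\label{weak}
\frac d{dt}\int\psi\,du=\int_0^1A(\rho)\,\psi''\,dx+\int\langle\partial_xv\rangle\,\psi'\,du .
\end{equation}
\item[(ii)] Suppose that $\liminf_{r\to\infty}r^2a(r)>0$. Then, for almost every $t$, $u^s(t)$ is an at most countable sum of Dirac masses. An atom of mass $\mu$ at $x_0\in(0,1)$ has velocity $\partial_tX=\langle\partial_xv\rangle(t,x_0)$, and
\begin{equation}\label{prof}
\int_{\rho(t,x)}^\infty\frac{a(r)}r\,dr\sim\frac{\mu}{2D}\,|x-x_0|\qquad\text{as }x\to x_0 .
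\end{equation}
An atom at $x_0\in\{0,1\}$ is at rest and satisfies \eqref{prof} with $2\mu$ in place of $\mu$.
\end{itemize}
\end{thm}

For $a(r)=(1+r)^{-p}$ with $1<p\le2$, formula \eqref{prof} reads $\rho\sim\big(2D/(p\mu|x-x_0|)\big)^{1/p}$. We turn to large times.

\begin{thm}\label{T3}
Assume \eqref{hyp} and \eqref{data}, and suppose that $\gamma=0$ or that $a$ is real analytic on $(0,\infty)$. Then there is a steady state $(\bar u,\bar v)$ such that $u(t)\to\bar u$ weakly and $v(t)\to\bar v$ uniformly as $t\to\infty$. The singular part of $\bar u$ is zero or a finite sum of equally spaced Dirac masses.
\end{thm}

We say that a solution \emph{aggregates} if there are $\mu,t_0>0$ such that $u(t)$ has an atom of mass at least $\mu$ for every $t\ge t_0$. We call it \emph{eventually classical} if it is a bounded classical solution on some interval $(t_0,\infty)$. Set
$$I(w):=\frac12\int_0^1\big(D|\partial_xv|^2+\gamma v^2\big)\,dx-\int v\,du .$$
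Finally, let $M_c$ be the infimum of the numbers $M>0$ for which there is $r_0\in(0,M)$ such that
\begin{equation}\label{Mc}
W(\infty)\ge0\quad\text{and}\quad\ell:=\sqrt{\frac D2}\int_{r_0}^\infty\frac{a(r)\,dr}{r\sqrt{W(r)}}\le1,\quad\text{where }W(r):=\int_{r_0}^r\Big(\frac Ms-1\Big)a(s)\,ds .
\end{equation}

\begin{thm}\label{T4}
Assume \eqref{hyp} and \eqref{data}.
\begin{itemize}
\item[(i)] If $M^2<2D\int_M^\infty a(r)\,dr$, then every solution is eventually classical.
\item[(ii)] The solution aggregates if, for some integer $j\ge1$ and with $\nu_j:=D\pi^2j^2+\gamma$,
\begin{equation}\label{crit}
\Big|\int\cos(j\pi x)\,(du_0-\nu_jv_0\,dx)\Big|^2>4\big(j\pi\sqrt{\e M}+\nu_j\big)\big(I(w(0))+3A_\infty\big).
\end{equation}
\item[(iii)] Let $\gamma=0$. Then $0<M_c<\infty$. If $M<M_c$, every solution is eventually classical. If $M>M_c$, there is a non-empty set of regular data, relatively open in $H^1\times H^1$, whose solutions blow up in finite time and aggregate.
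\end{itemize}
\end{thm}

The critical mass $M_c$ does not depend on $\e$. To illustrate (ii), fix $\e$, $v_0$ and a probability measure $\hat u\ne dx$, and take $u_0=M\hat u$. For a suitable $j$, the left-hand side of \eqref{crit} is of order $M^2$, while the right-hand side is at most $CM^{3/2}$. Hence every non-constant profile leads to permanent Dirac masses once the mass is large. In contrast with \cite{CL}, neither concentration of $u_0$ nor smallness of $\e$ or $v_0$ is required.

\begin{rem}
All four theorems apply to $a(r)=(1+r)^{-p}$ with $1<p\le2$. We do not know whether the additional assumptions in Theorem~\ref{T2}(ii) and Theorem~\ref{T3} can be removed, or whether there is a single critical mass when $\gamma>0$. The proofs are specific to dimension one.
\end{rem}

Two observations underlie the paper. First, $\partial_tv\in L^1_tL^\infty_x$ as soon as the cells have finite kinetic energy, although $\partial_xv$ jumps at each atom. Second, this bound is exactly what is needed to make the Liapunov functional semi-convex along the solution. Both are proved in Section~2, together with Theorem~\ref{T1}. Section~3 is devoted to Theorem~\ref{T2}. In Section~4 we obtain a \L ojasiewicz inequality for the non-smooth functional by a shooting method and deduce Theorem~\ref{T3}. Theorem~\ref{T4} is proved in Section~5.

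\section{Well-posedness and Liapunov functional}

We denote the scalar products of $L^2$ and $\HH$ by $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. For a solution $w$ we set
$$N(t):=|\partial_tw(t)|,\qquad k(t):=\|\partial_xZ(t)\|_\infty .$$
Since $Z(t,1)=M$, equation \eqref{s1} is equivalent to
\begin{equation}\label{vw}
\int_0^1\big[(\e\,\partial_tv+\gamma v+M)\psi+D\,\partial_xv\,\psi'\big]\,dx=\int\psi\,du,\qquad\psi\in H^1(0,1).
\end{equation}
The function $v$ has mean zero, so that $\|v\|_\infty\le\|\partial_xv\|_2$ and
\begin{equation}\label{coer}
I(w)\ge\tfrac D2\|\partial_xv\|_2^2-M\|\partial_xv\|_2 .
\end{equation}

We take the following facts from \cite[Section~2]{CL}. They hold for every positive $a\in C^2(\RR)$, integrable or not. Regular data give a unique maximal classical solution, and $\|u(t)\|_\infty+\|v(t)\|_\infty\to\infty$ as $t\to T_m$ if $T_m<\infty$. If $b''(r)=a(r)/r$, then $\int_0^1b(u)\,dx+I(w)$ is a Liapunov functional with dissipation
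$$\int_0^1u\,|\partial_x(b'(u)-v)|^2\,dx+\e\|\partial_tv\|_2^2 .$$
By the strong maximum principle $u>0$ for $t>0$. Differentiating $U(t,X(t,m))=m$ gives $\partial_tX=-\partial_x(b'(u)-v)$ at $x=X$. The dissipation is therefore $N^2$, and
\begin{equation}\label{lia}
\int_0^1b(u(t))\,dx+I(w(t))+\int_0^tN^2\,ds\le\int_0^1b(u_0)\,dx+I(w(0)),\qquad t<T_m .
\end{equation}
In particular, a classical solution satisfies Definition~\ref{def} on $[0,T]$ for $T<T_m$.

Under \eqref{hyp} we introduce
$$e(f):=-\int_0^fA(1/s)\,ds,\qquad S(P):=\int_P^\infty\vp(s)\,ds .$$
The function $e$ is convex and Lipschitz continuous on $[0,\infty)$, and
\begin{equation}\label{fen}
e(f)\ge-S(P)-Pf\quad\text{for }f\ge0,\ P>0,\qquad\text{with equality if }f=\vp(P).
\end{equation}
The function $b(r):=r\,e(1/r)$ satisfies $b''(r)=a(r)/r$ and $-A_\infty\le b\le0$. In the mass variable the Liapunov functional becomes
$$L(w):=\int_0^Me(\partial_mX)\,dm+I(w).$$

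The following lemma is the main estimate of the paper. It uses only the equation for $v$.

\begin{lem}\label{Lk}
There is $C=C(\e,D,\gamma,M)$ such that, for every solution and every time interval $J$ of length at most one,
$$\int_Jk\,dt\le C\Big(1+\sup_J\|v\|_{H^1}+\int_J\|\partial_tX\|_2^2\,dt\Big).$$
\end{lem}

\pf It suffices to bound $\int_J\|\partial_tv\|_\infty\,dt$, and we may assume that $J$ starts at $0$. Let $\Gamma$ be the heat kernel on $\RR$ with diffusivity $D/\e$, and let
$$G(\tau,x,y):=e^{-\gamma\tau/\e}\sum_{j\in\mathbb Z}\big[\Gamma(\tau,x-y+2j)+\Gamma(\tau,x+y+2j)\big].$$
For $0<\tau\le1$ and $x,y\in[0,1]$ we have $G\le C\tau^{-1/2}$, $|\partial_y^2G|\le C\tau^{-3/2}$, and
\begin{equation}\label{Gy}
|\partial_yG(\tau,x,y)|\le C+C\sum_{z\in\{x-y,\,x+y,\,x+y-2\}}\frac{|z|}{(\tau+z^2)^{3/2}} .
\end{equation}
The right-hand side of \eqref{Gy} is non-increasing in $\tau$, and its integral over $(0,1)$ is bounded independently of $x$ and $y$. By \eqref{vw} and Duhamel's formula,
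$$v(t,x)=v^0(t,x)+\frac1\e\int_0^M\int_0^tG\big(\tau,x,X(t-\tau,m)\big)\,d\tau\,dm .$$
Here $v^0$ solves \eqref{v} with $u$ replaced by $0$, so that $\|\partial_tv^0(t)\|_\infty\le Ct^{-3/4}(1+\|v_0\|_{H^1})$.

Fix $m$ such that $X(\cdot,m)\in H^1(J)$ and omit it from the notation. Restrict the inner integral to $\tau>\eta$, where $\eta>0$. It is then absolutely continuous in $t$, and for $t>\eta$ its derivative is
\begin{equation}\label{der}
G(t,x,X(0))+\int_\eta^t\partial_yG\big(\tau,x,X(t-\tau)\big)\,\partial_tX(t-\tau)\,d\tau .
\end{equation}
Consider the maximal function $X^*(t):=\sup_{0<\tau\le t}\tau^{-1}\int_{t-\tau}^t|\partial_tX|\,ds$. Since $|X(t)-X(t-\tau)|\le\tau X^*(t)$,
$$\big|\partial_yG(\tau,x,X(t-\tau))\big|\le\big|\partial_yG(\tau,x,X(t))\big|+C\tau^{-1/2}X^*(t).$$
Moreover, $\int_0^t\kappa(\tau)|\partial_tX(t-\tau)|\,d\tau\le X^*(t)\int_0^t\kappa\,d\tau$ for every non-increasing $\kappa\ge0$. By \eqref{Gy}, the modulus of \eqref{der} is thus at most $C(t^{-1/2}+X^*+X^{*2})$, uniformly in $x$ and $\eta$. Integrating in $m$ and letting $\eta\to0$, we find
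$$\|\partial_tv(t)\|_\infty\le Ct^{-3/4}(1+\|v_0\|_{H^1})+C\int_0^MX^*(t,m)^2\,dm\qquad\text{for a.e. }t\in J.$$
The Hardy--Littlewood inequality in $L^2(J)$, applied for each $m$, completes the proof.\qed

\begin{lem}\label{Lc}
Let $w$ be a solution. For almost every $t$ and every state $\tilde w=(\tilde X,\tilde v)$ satisfying \eqref{data},
\begin{equation}\label{evi}
I(\tilde w)-I(w)+\langle\partial_mP,\tilde X-X\rangle\ge-(\partial_tw,\tilde w-w)-\frac k{2D}|\tilde w-w|^2 .
\end{equation}
Any two solutions satisfy, for almost every $t$,
\begin{equation}\label{stab}
\frac12\frac d{dt}|w_1-w_2|^2+\int_0^M|P_1-P_2|\,|\vp(P_1)-\vp(P_2)|\,dm\le\frac{k_1+k_2}{2D}|w_1-w_2|^2 .
\end{equation}
\end{lem}

\pf Put $\delta v=\tilde v-v$, and define $\delta U$ and $\delta X$ likewise. We use \eqref{vw} with $\psi=\delta v$ and the identity $\int\tilde v\,d(u-\tilde u)=\langle\partial_x\tilde v,\delta U\rangle$. Together with \eqref{s1} they give
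\begin{align*}
I(\tilde w)-I(w)+\e\langle\partial_tv,\delta v\rangle
&=\frac D2\|\partial_x\delta v\|_2^2+\frac\gamma2\|\delta v\|_2^2+\langle\partial_x\delta v,\delta U\rangle+\frac1D\langle Z-U,\delta U\rangle\\
&\ge\frac1D\int_0^1\Big[(Z-U)\,\delta U-\frac12(\delta U)^2\Big]dx\\
&=\frac1D\int_0^1\int_{U(x)}^{\tilde U(x)}(Z(x)-m)\,dm\,dx .
\end{align*}
For almost every $(x,m)$, the relations $m<U(x)$ and $X(m)<x$ are equivalent. By Fubini's theorem, the last expression equals
$$-\frac1D\int_0^M\int_{X(m)}^{\tilde X(m)}(Z(x)-m)\,dx\,dm\ \ge\ -\frac1D\langle q,\delta X\rangle-\frac k{2D}\|\delta X\|_2^2 .$$
Inserting \eqref{s3} yields \eqref{evi}. Now add the inequalities \eqref{evi} for the pairs $(w_1,w_2)$ and $(w_2,w_1)$. The terms involving $I$ cancel. Since $X_1-X_2$ vanishes at $0$ and $M$,
$$\langle\partial_m(P_1-P_2),X_2-X_1\rangle=\int_0^M(P_1-P_2)(\vp(P_1)-\vp(P_2))\,dm .$$
As $\vp$ is non-increasing, \eqref{stab} follows.\qed

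\pf[Proof of Theorem~\ref{T1}] Uniqueness and (ii) follow from \eqref{stab}, Lemma~\ref{Lk} and Gronwall's lemma. We prove existence and (iii) together.

\emph{Step 1: approximation.} If $\inf a_n>0$, classical solutions are global. Indeed, \eqref{lia} and \eqref{coer} bound $\|\partial_xv\|_2$, and in dimension one this allows the Moser--Alikakos iteration \cite{Al} to bound $u$.

Let $w_n$ be either the sequence in (iii) or the following one. Take $a_n=a+1/n$, the initial signal $v_0$, and smooth positive densities $u_{0,n}\le Cn$ of mass $M$ which converge weakly to $u_0$. For this second sequence, we use \eqref{lia} with $b(r)+(r\log r-r+1)/n$ and obtain
\begin{equation}\label{en}
I(w_n(t))+\int_0^tN_n^2\,ds\le I(w(0))+A_\infty+o(1).
\end{equation}
For the sequence in (iii), we use \eqref{lia} with $b_n\ge0$ normalized by $b_n(1)=b_n'(1)=0$, and the left-hand side of \eqref{en} is again bounded. In both cases, \eqref{coer} and Lemma~\ref{Lk} give
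\begin{equation}\label{unif}
\sup_{t\ge0}\|v_n(t)\|_{H^1}+\int_0^\infty N_n^2\,dt+\sup_{s\ge0}\int_s^{s+1}k_n\,dt\le C .
\end{equation}

\emph{Step 2: positivity.} Let $a_0:=\inf_n\min_{[0,M]}a_n>0$ and $\zeta:=(\log(M/u_n))_+$. Let $h(r):=\log(M/r)+r/M-1$ for $r<M$ and $h(r):=0$ for $r\ge M$. By \eqref{u} and Young's inequality,
$$\frac d{dt}\int_0^1h(u_n)\,dx+\frac{a_0}2\|\partial_x\zeta\|_2^2\le\frac1{2a_0}\|\partial_xv_n\|_2^2\le C .$$
Since $\zeta(t)$ vanishes somewhere, $0\le\int_0^1h(u_n)\,dx\le\|\zeta\|_\infty\le\|\partial_x\zeta\|_2$. Comparison with a Riccati equation gives $\int_0^1h(u_n(t))\,dx\le C/\tau$, where $\tau:=\min\{t,1\}$. Integrating the differential inequality over $(t-\tau/2,t)$, we find a time $s$ in this interval with $\|\zeta(s)\|_\infty\le C/\tau$.

Next, $D\,\partial_x^2v_n=\partial_xZ_n-u_n\le k_n$. The maximum principle then yields
$$\min u_n(t)\ge\min u_n(s)\,\exp\Big(-\frac1D\int_s^tk_n\Big)\ge Me^{-C/\tau}.$$
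Thus, for each $t_0>0$, there is $c(t_0)>0$ such that $P_n\ge c(t_0)$ for $t\ge t_0$ and all $n$.

\emph{Step 3: passage to the limit.} The functions $X_n(t)$ are monotone with values in $[0,1]$. By \eqref{unif} and the Arzel\`a--Ascoli theorem, a subsequence of $w_n$ converges to some $w$ in $C([0,T];\HH)$ and weakly in $H^1(0,T;\HH)$, for each $T$. Moreover, $v_n\to v$ uniformly, and $Z_n\to Z$ weakly in $L^2(0,T;H^1)$. Since
$$\|Z_n(X_n)-Z_n(X)\|_2\le\|\partial_xZ_n\|_2\,\|X_n-X\|_1^{1/2},$$
we also have $q_n\to q$ weakly in $L^2$. By \eqref{s3}, $\partial_mP_n$ is bounded in $L^2$. The function $P_n(t)$ takes the value $\int_0^Ma_n\,dr$ at a point where $u_n=M$. We may therefore assume that $P_n\to P$ weakly in $L^2(0,T;H^1)$, and \eqref{s1} and \eqref{s3} pass to the limit.

It remains to check \eqref{s2}. The monotone functions $\vp_n$ associated with $a_n$ converge to $\vp$ uniformly on $[c,\infty)$ for every $c>0$. For $t\ge t_0$ the functions $X_n(t)$ are thus uniformly Lipschitz continuous, whence $X(t,0)=0$ and $X(t,M)=1$. Furthermore,
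$$\int_{t_0}^T\langle P_n,\partial_mX_n\rangle\,dt=\int_{t_0}^T\big[P_n(t,M)-\langle\partial_mP_n,X_n\rangle\big]dt\longrightarrow\int_{t_0}^T\langle P,\partial_mX\rangle\,dt .$$
We may then pass to the limit in the monotonicity inequality for $\vp_n$ and obtain
$$\int_{t_0}^T\langle\partial_mX-\vp(\xi),P-\xi\rangle\,dt\le0\qquad\text{for all }\xi\in L^2\text{ with }\xi\ge c(t_0)/2 .$$
Following Minty, we take $\xi=P\pm\eta\chi$ with $\chi$ bounded and let $\eta\to0$. This gives $\partial_mX=\vp(P)$.

Hence $w$ is a global solution. By uniqueness the whole sequence converges, which proves (iii). By lower semicontinuity, \eqref{en} gives
\begin{equation}\label{E}
I(w(t))+\int_0^tN^2\,ds\le I(w(0))+A_\infty,\qquad t\ge0 .
\end{equation}
Consequently $w$ satisfies \eqref{unif}, with a constant of the form stated in (i). Assertion (i) now follows from \eqref{stab}. We also record that $P\ge c(t_0)$ for $t\ge t_0$.\qed

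\begin{lem}\label{Ls}
For almost every $t>0$, with $\tau=\min\{t,1\}$,
\begin{equation}\label{slope}
N(t)^2\le\frac C\tau\int_{t-\tau}^tN^2\,ds .
\end{equation}
Moreover, $L(w(t))$ agrees almost everywhere with a locally absolutely continuous function $\mathcal L$ on $(0,\infty)$, and $\mathcal L'=-N^2$.
\end{lem}

\pf Apply \eqref{stab} to $w(\cdot+h)$ and $w$, with $0<h<1$. For $t-\tau<s<t$ we get
$$|w(t+h)-w(t)|^2\le C|w(s+h)-w(s)|^2\le Ch\int_s^{s+h}N^2 .$$
Averaging in $s$, dividing by $h^2$ and letting $h\to0$ proves \eqref{slope}. In particular, $w$ is locally Lipschitz continuous on $(0,\infty)$.

Let $\tilde w$ be the solution at another time at which \eqref{s2} holds. By \eqref{fen} and an integration by parts,
$$\int_0^M[e(\partial_m\tilde X)-e(\partial_mX)]\,dm\ge\langle\partial_mP,\tilde X-X\rangle .$$
So \eqref{evi} holds with $L(\tilde w)-L(w)$ as its left-hand side. We use it at the times $t$ and $t+h$. With $\delta w:=w(t+h)-w(t)$, this gives
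$$-(\partial_tw(t),\delta w)-\frac{k(t)}{2D}|\delta w|^2\le L(w(t+h))-L(w(t))\le-(\partial_tw(t+h),\delta w)+\frac{k(t+h)}{2D}|\delta w|^2 .$$
After division by $h$, both bounds tend to $-N^2$ in $L^1_{loc}(0,\infty)$, because $k$ is locally integrable and $|\delta w|=O(h)$. Hence $dL(w)/dt=-N^2$ in the sense of distributions.\qed

\section{Dirac masses}

Fix $t_0>0$. By \eqref{unif} and \eqref{slope}, $N$ and $\|Z\|_{H^1}$ are essentially bounded on $[t_0,\infty)$. By \eqref{s2}, $P(t)$ takes the value $A(M)$, where $\vp=1/M$. We deduce from \eqref{s3} that
\begin{equation}\label{Pb}
P(t)\ge c(t_0),\qquad\|P(t)\|_{H^1}\le C(t_0)\qquad\text{for a.e. }t\ge t_0 .
\end{equation}

\pf[Proof of Theorem~\ref{T2}] (i) By \eqref{Pb}, the functions $\vp(P(t))$ are bounded and equicontinuous for almost all $t\ge t_0$. Since $X$ is continuous in time with values in $L^2$, it follows that $X\in C((0,\infty);C^1([0,M]))$. Put $f:=\partial_mX$ and define
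$$\rho(t,X(t,m)):=1/f(t,m).$$
This makes sense, because $X(t)$ maps $[0,M]$ onto $[0,1]$ and $f$ vanishes on every closed interval on which $X(t)$ is constant. By compactness, $\rho$ is continuous with values in $(0,\infty]$. The image of $\{f(t)=0\}$ under $X(t)$ is a null set. Off this set, $u(t)=\rho(t)\,dx$ by a change of variables. The assertion about $T_m$ follows from the continuity of $\rho$, the boundedness of $v$ and the blow-up criterion recalled in Section~2.

Next, multiply \eqref{s3} by $\psi'(X)$ and integrate. Since $P=A(\rho(X))$ where $f>0$,
$$-\int_0^M\psi'(X)\,\partial_mP\,dm=\int_0^M\psi''(X)Pf\,dm=\int_0^1A(\rho)\psi''\,dx .$$
The mean of $m$ over the interval corresponding to an atom at $x$ is $(U(x-)+U(x))/2$, and $m=U(X(m))$ outside these intervals. By \eqref{s1}, we thus have $\int_0^M\psi'(X)q\,dm=D\int\langle\partial_xv\rangle\psi'\,du$. This proves \eqref{weak}.

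(ii) We have $|\vp'(A(r))|=1/(r^2a(r))$, so $\vp$ is now Lipschitz continuous on $[c(t_0),\infty)$. Apply \eqref{stab} to $w(\cdot+h)$ and $w$ and integrate in time. By \eqref{slope},
$$\int_{t_0}^T\|f(t+h)-f(t)\|_2^2\,dt\le C(t_0,T)\,h^2 .$$
Hence $\partial_tf\in L^2((t_0,T)\times(0,M))$, and $\partial_tf=0$ almost everywhere on $\{f=0\}$. Also, $q(t)\in H^1(0,M)$ and $\partial_mq=-1$ almost everywhere on $\{f=0\}$. Differentiating \eqref{s3} in $m$, we conclude that, for almost every $t$, $P(t)\in H^2(0,M)$ and
\begin{equation}\label{conc}
\partial_m^2P=-1/D\qquad\text{a.e. on }\{f(t)=0\}=\{P(t)\ge A_\infty\}.
\end{equation}
The second derivative of an $H^2$ function vanishes almost everywhere on each of its level sets. Therefore $\{P(t)=A_\infty\}$ is a null set. Up to this set, $\{f(t)=0\}$ is the union of the intervals forming $\{P(t)>A_\infty\}$. Thus $u^s(t)$ is purely atomic.

Let $[m_1,m_2]$, with $m_2-m_1=\mu$, correspond to an atom at $x_0\in(0,1)$. Then $P(m_1)=P(m_2)=A_\infty$, and \eqref{conc} gives $D\,\partial_mP=(m_1+m_2)/2-m$ on this interval. By \eqref{s3} and \eqref{s1},
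$$\partial_tX=\frac1D\Big(Z(x_0)-\frac{m_1+m_2}2\Big)=\langle\partial_xv\rangle(x_0)\qquad\text{on }[m_1,m_2].$$
Since $\partial_mP$ is continuous and equals $-\mu/(2D)$ at $m_2$, we have, as $m\downarrow m_2$,
$$\int_{\rho(X(m))}^\infty\frac{a(r)}r\,dr=S(P(m))=-\int_{m_2}^mf\,\partial_mP\,dm'\sim\frac\mu{2D}\,(X(m)-x_0).$$
The left side of the atom is treated in the same way. For an atom at $0$ we have $m_1=0$ and $\partial_tX=q=0$ at $m=0$. Hence $D\,\partial_mP=-m$ and $\partial_tX=0$ on $[0,\mu]$, and the slope of $P$ at $m_2$ is $-\mu/D$. The case $x_0=1$ is symmetric.\qed

\section{Convergence to a steady state}

In the rest of the paper, primes on functions of $m$ denote $\partial_m$. Let $\TT$ be the set of times $t\ge1$ at which \eqref{s1}--\eqref{s3}, \eqref{slope}, \eqref{Pb} and $L(w)=\mathcal L$ all hold. It has full measure in $[1,\infty)$, and $N(t)\to0$ as $t\to\infty$ in $\TT$. Set
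$$g(y):=\frac\gamma2y^2+My,\qquad y:=v\circ X,\qquad Y:=(X,y,q,P).$$
For $t\in\TT$, the function $Y(t)$ is bounded in $H^1(0,M)$, uniformly in $t$. We have $U(X(m))=m$ wherever $X'(m)>0$. Hence \eqref{s1}--\eqref{s3} give
\begin{equation}\label{ode}
Y'=F(Y)+R,\qquad F(Y):=\Big(\vp(P),\ \frac{\vp(P)\,q}D,\ \vp(P)\,g'(y)-1,\ \frac qD\Big),
\end{equation}
\begin{equation}\label{odebc}
X(0)=q(0)=0,\qquad X(M)=1,\qquad q(M)=0 .
\end{equation}
Here $R:=(0,0,\e X'\,\partial_tv(X),-\partial_tX)$, so that $\|R\|_1\le CN$.

The orbit of $w$ is relatively compact in $\HH$. Its $\omega$-limit set $\omega$ is therefore non-empty, compact and connected. Suppose that $t_n\in\TT$, $t_n\to\infty$ and $w(t_n)\to\bar w$. Passing to the limit in \eqref{s1}--\eqref{s3} along a subsequence shows that $\bar w$ is a steady state. The associated function $\bar Y$ is determined by $\bar w$, since $\bar P$ is determined by $\bar P'=\bar q/D$ and $\int_0^M\vp(\bar P)\,dm=1$. Thus
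\begin{equation}\label{comp}
Y(t_n)\to\bar Y\quad\text{uniformly on }[0,M].
\end{equation}
The same argument shows that $\bar w\mapsto\bar Y$ is continuous on $\omega$ for the uniform norm.

We next describe the steady states. Along a solution of $Y'=F(Y)$, the quantities
\begin{equation}\label{ints}
\lambda:=y+S(P)\qquad\text{and}\qquad H(Y):=P+\frac{q^2}{2D}-g(y)
\end{equation}
are constant. The pressure therefore solves the Newton equation
$$DP''=\vp(P)\,g'(\lambda-S(P))-1 .$$
Its right-hand side is continuous. It is $C^1$ except at $P=A_\infty$, where it equals $-1$. Near this value, solutions are found by quadrature from the conservation of $H$. Hence the Cauchy problem for $Y'=F(Y)$ has a unique solution.

By uniqueness, $P$ is symmetric about each zero of $P'$. For a non-constant steady state, $[0,M]$ thus splits into finitely many intervals of equal length, which we call \emph{laps}. On each lap $P$ is strictly monotone, and consecutive laps are mirror images of each other. This proves the last assertion of Theorem~\ref{T3}.

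We call a steady state \emph{grazing} if $\max P=A_\infty$. For any other steady state, $P$ takes the value $A_\infty$ at finitely many points at most. These points lie in $(0,M)$, and $P'\neq0$ at each of them.

Let $\bar w$ be a steady state and $\bar\theta:=(\bar y(0),\bar P(0))$. For $\theta\in\RR^2$ near $\bar\theta$, let $Y_\theta$ solve $Y'=F(Y)$ with $Y(0)=(0,\theta_1,0,\theta_2)$. By uniqueness, $Y_\theta$ exists on $[0,M]$ and tends to $\bar Y$ uniformly as $\theta\to\bar\theta$. We measure the failure of the boundary conditions by
$$\sigma(\theta):=(X_\theta(M)-1,\ q_\theta(M)).$$

\begin{lem}\label{LL}
Let $\bar w\in\omega$ be non-grazing. Suppose that $a$ is real analytic on $(0,\infty)$, or that $\sigma$ vanishes near $\bar\theta$. Then there are $\eta\in(0,1]$ and $\delta,t_1,C>0$ such that
\begin{equation}\label{loj}
|L(w(t))-L(\bar w)|\le CN(t)^{1+\eta}\qquad\text{if }t\in\TT,\ t\ge t_1,\ |w(t)-\bar w|<\delta .
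\end{equation}
\end{lem}

\pf \emph{Step 1: stability of the shooting problem.} Let $Y$ solve \eqref{ode} for some $R\in L^1$. We claim that, if $Y$ and $Y_\theta$ are uniformly close enough to $\bar Y$, then
\begin{equation}\label{lip}
\|Y-Y_\theta\|_{W^{1,1}}\le C\big(|Y(0)-Y_\theta(0)|+\|R\|_1\big).
\end{equation}
We have $|F(Y)-F(Y_\theta)|\le C(|Y-Y_\theta|+|\vp(P)-\vp(P_\theta)|)$. Away from the points where $\bar P=A_\infty$, the function $\vp$ is Lipschitz continuous on the relevant range, and Gronwall's lemma applies.

Let $J$ be a short interval around one of these points. Then $|P_\theta'|\ge c>0$ on $J$. With $d:=\sup_J|P-P_\theta|$, monotonicity of $\vp$ and the substitution $s=P_\theta(m)$ give
$$\int_J|\vp(P)-\vp(P_\theta)|\,dm\le\int_J\big[\vp(P_\theta-d)-\vp(P_\theta+d)\big]dm\le\frac{2d}c\,\vp\big(\min_JP_\theta-d\big).$$
Since $\vp(A_\infty)=0$, the factor multiplying $d$ is as small as we wish when $J$ is short and $Y,Y_\theta$ are close to $\bar Y$. This term can therefore be absorbed in the integrated equation on $J$, and \eqref{lip} follows.

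\emph{Step 2: a reduced functional.} Define
$$\Lambda[Y]:=\int_0^M\big(-S(P)-y+qy'-H(Y)X'\big)\,dm .$$
If $Y$ is associated with $w(t)$, $t\in\TT$, or with a steady state, then $\Lambda[Y]=L(w)$. This follows from the first two components of \eqref{ode}, from \eqref{fen} and from $\int_0^1v\,dx=0$.

Let $Y$ be as in Step~1, with $X(0)=0$ and $X'=\vp(P)$. Put $\delta Y:=Y-Y_\theta$ and $H_\theta:=H(Y_\theta)$. By the equations for $Y_\theta$, the terms of $\Lambda[Y]-\Lambda[Y_\theta]$ which are linear in $\delta Y$ add up to $\int_0^M(q_\theta\,\delta y-H_\theta\,\delta X)'\,dm$. The only non-polynomial remainder satisfies
$$|S(P)-S(P_\theta)+\vp(P_\theta)\,\delta P|\le|\delta P|\,|\vp(P)-\vp(P_\theta)|=|\delta P|\,|\delta X'| .$$
Therefore
\begin{equation}\label{exp}
\Lambda[Y]-\Lambda[Y_\theta]=q_\theta(M)\,\delta y(M)-H_\theta\,\delta X(M)+O\big(\|\delta Y\|_{W^{1,1}}^2\big).
\end{equation}
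Set $\Psi(\theta):=\Lambda[Y_\theta]+H_\theta\,(X_\theta(M)-1)$, so that $\Psi(\bar\theta)=L(\bar w)$.

We first apply \eqref{lip} and \eqref{exp} to $Y=Y(t)$, with $\theta=(y(t,0),P(t,0))$. By \eqref{comp}, this is allowed if $t_1$ is large and $\delta$ is small. In view of \eqref{odebc}, we obtain
\begin{equation}\label{red}
|\sigma(\theta)|\le CN(t),\qquad|L(w(t))-\Psi(\theta)|\le CN(t)^2 .
\end{equation}
We next apply them to $Y=Y_{\theta'}$ and find
\begin{equation}\label{grad}
\Psi(\theta')-\Psi(\theta)=q_\theta(M)\big(y_{\theta'}(M)-y_\theta(M)\big)+(X_\theta(M)-1)(H_{\theta'}-H_\theta)+O(|\theta'-\theta|^2).
\end{equation}

\emph{Step 3: conclusion.} If $\sigma$ vanishes near $\bar\theta$, then $\Psi$ is constant near $\bar\theta$ by \eqref{grad}. In that case \eqref{red} gives \eqref{loj} with $\eta=1$.

Suppose that $a$ is analytic. Then $\theta\mapsto Y_\theta(M)$ is analytic near $\bar\theta$. Indeed, $F$ is analytic off $\{P=A_\infty\}$, and so are the times at which $P_\theta$ reaches transversally a level close to, but different from, $A_\infty$. To cross the level $A_\infty$, we take $P$ as the independent variable, which is possible since $q\ne0$ there. The resulting system for $(m,X,y,q)$ is continuous in $P$ and holomorphic in the unknowns. Its solutions therefore depend analytically on their initial values.

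By \eqref{grad},
$$\nabla\Psi=q_\theta(M)\,\nabla y_\theta(M)+(X_\theta(M)-1)\,\nabla H_\theta .$$
Hence $\Psi$ is analytic and $|\nabla\Psi|\le C|\sigma|$. The \L ojasiewicz inequality \cite{Lo} for analytic functions provides $\eta\in(0,1]$ such that $|\Psi(\theta)-\Psi(\bar\theta)|\le C|\nabla\Psi(\theta)|^{1+\eta}$ near $\bar\theta$. Together with \eqref{red}, this proves \eqref{loj}.\qed

\begin{lem}\label{LG}
If $\gamma>0$ and $a$ is real analytic on $(0,\infty)$, there are at most countably many grazing steady states.
\end{lem}

\pf Consider a grazing state and put $\kappa:=g'(\lambda)$. Evaluating \eqref{ints} at a point where $P=A_\infty$, we find
$$\frac{q^2}{2D}=S(P)\big(K(P)-\kappa\big),\qquad K(P):=\frac{A_\infty-P}{S(P)}+\frac\gamma2S(P).$$
The function $K$ is positive and analytic on $(0,A_\infty)$. It tends to infinity at both end points, because $S(P)=o(A_\infty-P)$ as $P\to A_\infty$ and $S(0+)=\int_0^\infty a(r)r^{-1}dr=\infty$. The minimum of $P$ is the largest root $P_\kappa$ of $K=\kappa$, and a lap has length
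$$\mathfrak m(\kappa):=\sqrt{\frac D2}\int_{P_\kappa}^{A_\infty}\frac{dP}{\sqrt{S(P)(K(P)-\kappa)}} .$$
This length is finite, so the root $P_\kappa$ is simple. Moreover, $M/\mathfrak m(\kappa)$ is an integer. Each value of $\kappa$ corresponds to at most two grazing states, since $\kappa$ determines $\lambda$ and $P(0)\in\{P_\kappa,A_\infty\}$.

The set $\mathcal K$ of those $\kappa$ for which $P_\kappa$ exists and is simple is open, and $\mathfrak m$ is analytic on $\mathcal K$. To see the latter, split the integral at a fixed point $P_1>P_\kappa$. On $(P_1,A_\infty)$ the integrand is holomorphic in $\kappa$ and bounded by $C(A_\infty-P)^{-1/2}$. On $(P_\kappa,P_1)$ the substitution $P=P_\kappa+(P_1-P_\kappa)s^2$ removes the singularity.

Let $\kappa_-\geq0$ be the lower end point of a component of $\mathcal K$. As $\kappa\downarrow\kappa_-$, the root $P_\kappa$ decreases to the largest root of $K=\kappa_-$. That root is not simple, because $\kappa_-\notin\mathcal K$. By Fatou's lemma, $\mathfrak m(\kappa)\to\infty$. So $\mathfrak m$ is not constant on any component of $\mathcal K$, and it takes the values $M/j$, $j\ge1$, at most countably often.\qed

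\pf[Proof of Theorem~\ref{T3}] Suppose that $\omega$ is not a single point. We first show that it contains a state $\bar w$ to which Lemma~\ref{LL} applies. If $\gamma>0$, this follows from Lemma~\ref{LG}, since a connected metric space with more than one point is uncountable.

If $\gamma=0$, we use the fact that the steady states depend on one parameter only, in the spirit of \cite{HR}. The components $(X,q,P)$ of $Y_\theta$ do not depend on $\theta_1$, and a steady state is determined by $P(0)$. The values of $\bar P(0)$ on $\omega$ thus fill a non-trivial interval. At most two of them correspond to grazing states, because $\max P=A_\infty$ determines the orbit of the Newton equation. We choose $\bar w$ with $\bar P(0)$ in the interior of the interval and different from these two values. Then $\sigma$ vanishes near $\bar\theta$.

We conclude by the usual argument; see \cite{Si}, and \cite{FLP} for bounded solutions of the Keller--Segel system. By \eqref{loj} and Lemma~\ref{Ls}, $\mathcal L(t)$ decreases to $L(\bar w)$. If this limit is reached in finite time, $w$ is eventually constant. Otherwise, set $\beta:=\eta/(1+\eta)$. For almost every $t\ge t_1$ with $|w(t)-\bar w|<\delta$, we have
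$$-\frac d{dt}\big(\mathcal L-L(\bar w)\big)^\beta=\beta N^2\big(\mathcal L-L(\bar w)\big)^{\beta-1}\ge cN .$$
Choose $t_2\ge t_1$ with $|w(t_2)-\bar w|<\delta/2$ and $(\mathcal L(t_2)-L(\bar w))^\beta<c\,\delta/2$. The orbit then stays in the ball of radius $\delta$ around $\bar w$ for $t\ge t_2$, and it has finite length. In both cases $w$ converges, a contradiction.

Thus $\omega$ is a single point. Convergence in $\HH$ implies weak convergence of $u$ and, by \eqref{unif}, uniform convergence of $v$.\qed

\section{Persistence of aggregates and critical mass}

This section uses the set $\omega$ but not Theorem~\ref{T3}, so no analyticity is needed.

\begin{lem}\label{LA}
If $\max\bar P>A_\infty$ for all $\bar w\in\omega$, the solution aggregates. If $\max\bar P<A_\infty$ for all $\bar w\in\omega$, it is eventually classical.
\end{lem}

\pf In the first case, compactness and \eqref{comp} give $\eta>0$ such that $\max P(t)\ge A_\infty+\eta$ for large $t\in\TT$. By \eqref{Pb}, $P(t)>A_\infty$ on an interval whose length is at least a fixed $\mu>0$. So $u(t)$ has an atom of mass at least $\mu$. This property is closed under weak convergence, and it therefore holds for all large $t$.

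In the second case, $\max P(t)\le A_\infty-\eta$ for large $t\in\TT$. Hence $\rho$ is bounded for large times, and $u(t_0)\in H^1(0,1)$ for some large $t_0\in\TT$. By Theorem~\ref{T1}(ii) and Theorem~\ref{T2}(i), the classical solution starting at $t_0$ is global and agrees with $w$.\qed

\begin{lem}\label{LB}
Every steady state satisfies $\max P\le A(M)+M^2/(2D)$. If $\max P\le A_\infty$, then $I(w)\ge-2A_\infty$.
\end{lem}

\pf By \eqref{ints}, $y$ is a non-decreasing function of $P$, and $q=0$ at the extrema of $P$. At a minimum of $P$ we have $q'\ge0$, so that $g'(\min y)>0$. Thus $g$ increases on the range of $v$, and $0\le Z\le M$. It follows that $-m\le DP'\le M-m$. The oscillation of $P$ is then at most $M^2/(2D)$, and $P$ takes the value $A(M)$. This proves the first claim.

Since $v$ has mean zero, $g(\min y)\le g(0)=0$. If $\max P\le A_\infty$, the conservation of $H$ gives
$$g(y)\le g(\max y)=g(\min y)+\max P-\min P\le A_\infty,$$
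$$\frac{q^2}{2D}=\max P-P+g(y)-g(\max y)\le A_\infty .$$
Taking $\psi=v$ in \eqref{vw}, we get $-I(w)=\int_0^1\big(\frac D2|\partial_xv|^2+g(v)\big)dx\le2A_\infty$.\qed

\pf[Proof of Theorem~\ref{T4}] Assertion (i) follows from Lemmas~\ref{LA} and~\ref{LB}.

(ii) Suppose that the solution does not aggregate. By the same lemmas, some $\bar w\in\omega$ satisfies $I(\bar w)\ge-2A_\infty$. By \eqref{E} and lower semicontinuity,
$$\int_0^\infty N^2\,dt\le\Delta:=I(w(0))+3A_\infty,\qquad\text{whence}\qquad|w(t)-w(0)|^2\le t\Delta .$$
Put $\alpha(t):=\int\cos(j\pi x)\,du(t)$ and $\beta(t):=\int_0^1v(t,x)\cos(j\pi x)\,dx$. Then
$$|\alpha(t)-\alpha(0)|\le j\pi\sqrt{Mt\Delta},\qquad|\beta(t)-\beta(0)|\le\sqrt{t\Delta/\e} .$$
By \eqref{vw}, $\e\,d\beta/dt=\alpha-\nu_j\beta$. Averaging this equation over $(0,t)$ gives
$$|\alpha(0)-\nu_j\beta(0)|\le\sqrt\Delta\,\Big[\sqrt{\e/t}+\big(j\pi\sqrt M+\nu_j/\sqrt\e\big)\sqrt t\,\Big].$$
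The infimum of the bracket over $t>0$ is $2(j\pi\sqrt{\e M}+\nu_j)^{1/2}$. Hence \eqref{crit} fails.

(iii) Let $\gamma=0$, and set $z:=MX-m$ and $\Phi(P):=P+MS(P)$. The function $\Phi$ decreases on $(0,A(M))$, increases afterwards, and tends to infinity at $0$ and at $\infty$. Along a solution of $Y'=F(Y)$ with $X(0)=q(0)=0$, we have $q=z$, and $q^2/(2D)+\Phi(P)$ is constant.

Consider the lap on which $P$ increases from $A(r_0)$, where $r_0<M$. On it, $q^2/(2D)=W(r)$ when $P=A(r)$, with $W$ as in \eqref{Mc}. The lap reaches the level $A_\infty$ if and only if $W(\infty)\ge0$, and exceeds it if and only if $W(\infty)>0$. When $W(\infty)\ge0$, the increment of $X$ along the lap is $\int D\vp(P)\,dP/q=\ell$. The length of the lap is then $M\ell$, because $z$ vanishes at both ends.

A steady state with $\max P\ge A_\infty$ consists of $j\ge1$ such laps, so it satisfies \eqref{Mc} with $\ell=1/j$. There is no such state if $M<M_c$, and Lemma~\ref{LA} then shows that every solution is eventually classical.

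For fixed $r_0$, the function $W$ increases strictly with $M$, and \eqref{Mc} holds for large $M$. Thus $M_c<\infty$. Moreover, if $M>M_c$, there is a lap with $W(\infty)>0$ and $\ell<1$. Fix such a lap. Let $h_0$ be the value of $q^2/(2D)+\Phi(P)$ on it, and let $B>0$ be the maximum of $q$, which is attained where $P=A(M)$. We shall trap solutions in the region $\|z\|_\infty>B$.

We have $\int_0^1(U-Mx)^2dx=\int_0^Mz^2X'\,dm=M^{-1}\int_0^Mz^2\,dm$. Completing the square in $I$ therefore gives
\begin{equation}\label{LE}
L(w)=E(X)+\frac1{2D}\|D\,\partial_xv+U-Mx\|_2^2,\qquad E(X):=\int_0^M\Big(e(X')-\frac{z^2}{2DM}\Big)dm .
\end{equation}
For $|s|\le B$, let $P_-(s)\le A(M)\le P_+(s)$ be the roots of $s^2/(2D)+\Phi(P)=h_0$. We claim that every non-decreasing Lipschitz function $X$ with $X(0)=0$, $X(M)=1$ and $\|z\|_\infty=B$ satisfies
\begin{equation}\label{bar}
E(X)\ge\Theta:=-h_0+\frac1M\int_0^B(P_+-P_-)\,ds .
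\end{equation}
The reflection $X(m)\mapsto1-X(M-m)$ preserves $E$, so we may assume that $z(m_0)=B$ for some $m_0$. Since $X'=(z'+1)/M$, inequality \eqref{fen} yields
$$e(X')-\frac{z^2}{2DM}\ge-\frac{h_0}M-\frac{P_\pm(z)\,z'}M .$$
We integrate this with $P_-$ on $(0,m_0)$ and with $P_+$ on $(m_0,M)$, and obtain \eqref{bar}.

Equality holds in \eqref{bar} for the following function $z$. It follows the lap until it reaches $B$, stays equal to $B$ on an interval of length $M(1-\ell)>0$, and then follows the rest of the lap. Add to it $\eta\chi$, where $\chi\ge0$ is smooth, non-zero and supported inside that interval. This changes $E$ by
$$-\frac{\eta B}{DM}\int_0^M\chi\,dm+O(\eta^2).$$
For small $\eta>0$ we thus have $E<\Theta$ and $\|z\|_\infty>B$. Since $e$ is Lipschitz continuous, both inequalities survive approximation in $W^{1,1}$ by smooth functions $X$ with $X'>0$ and the same boundary values. Choosing $v_0$ so that the square in \eqref{LE} vanishes, we obtain regular data with
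\begin{equation}\label{open}
\min u_0>0,\qquad L(w(0))<\Theta,\qquad\|z(0)\|_\infty>B .
\end{equation}
These conditions are open in $H^1\times H^1$.

Let the data satisfy \eqref{open}. By \eqref{lia}, Lemma~\ref{Ls}, \eqref{LE} and the continuity of $X$ in $C^1([0,M])$, we have $E(X(t))<\Theta$ for all $t\ge0$. By \eqref{bar}, $\|z(t)\|_\infty$ never equals $B$, so it stays larger than $B$. Every $\bar w\in\omega$ therefore has $\|\bar q\|_\infty\ge B$, and so $\bar q^2/(2D)+\Phi(\bar P)\ge h_0$. Consequently
$$\max\bar P\ge P_+(0)>A_\infty .$$
By Lemma~\ref{LA} the solution aggregates, and in particular $T_m<\infty$. Finally, (i) excludes aggregation for small $M$, so that $M_c>0$.\qed

\begin{thebibliography}{99}\small
\bibitem{Al} N.~D.~Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 4 (1979), 827--868.
\bibitem{BL} A.~Blanchet, Ph.~Lauren\c cot, The parabolic-parabolic Keller--Segel system with critical diffusion as a gradient flow in $\RR^d$, $d\ge3$, \emph{Comm. Partial Differential Equations} 38 (2013), 658--686.
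\bibitem{BCDP} G.~A.~Bonaschi, J.~A.~Carrillo, M.~Di Francesco, M.~A.~Peletier, Equivalence of gradient flows and entropy solutions for singular nonlocal interaction equations in 1D, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 414--441.
\bibitem{CaF1} X.~Cao, M.~Fuest, Finite-time blow-up in fully parabolic quasilinear Keller--Segel systems with supercritical exponents, arXiv:2409.19388.
\bibitem{CaF2} X.~Cao, M.~Fuest, Absence of critical mass phenomena in one-dimensional critical quasilinear Keller--Segel systems, arXiv:2606.18006.
\bibitem{CHR} J.~A.~Carrillo, K.~Hopf, J.~L.~Rodrigo, On the singularity formation and relaxation to equilibrium in 1D Fokker--Planck model with superlinear drift, \emph{Adv. Math.} 360 (2020), 106883.
\bibitem{CLM} J.~A.~Carrillo, S.~Lisini, E.~Mainini, Uniqueness for Keller--Segel-type chemotaxis models, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1319--1338.
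\bibitem{CF} T.~Cie\'slak, K.~Fujie, No critical nonlinear diffusion in 1D quasilinear fully parabolic chemotaxis system, \emph{Proc. Amer. Math. Soc.} 146 (2018), 2529--2540.
\bibitem{CL} T.~Cie\'slak, Ph.~Lauren\c cot, Finite time blow-up for a one-dimensional quasilinear parabolic-parabolic chemotaxis system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 437--446; arXiv:0810.3369.
\bibitem{CL2} T.~Cie\'slak, Ph.~Lauren\c cot, Looking for critical nonlinearity in the one-dimensional quasilinear Smoluchowski--Poisson system, \emph{Discrete Contin. Dyn. Syst.} 26 (2010), 417--430.
\bibitem{CS} T.~Cie\'slak, C.~Stinner, Finite-time blowup and global-in-time unbounded solutions to a parabolic-parabolic quasilinear Keller--Segel system in higher dimensions, \emph{J. Differential Equations} 252 (2012), 5832--5851.
\bibitem{DS} J.~Dolbeault, C.~Schmeiser, The two-dimensional Keller--Segel model after blow-up, \emph{Discrete Contin. Dyn. Syst.} 25 (2009), 109--121.
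\bibitem{FLP} E.~Feireisl, Ph.~Lauren\c cot, H.~Petzeltov\'a, On convergence to equilibria for the Keller--Segel chemotaxis model, \emph{J. Differential Equations} 236 (2007), 551--569.
\bibitem{FLST} S.~Fornaro, S.~Lisini, G.~Savar\'e, G.~Toscani, Measure valued solutions of sub-linear diffusion equations with a drift term, \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 1675--1707.
\bibitem{Fu} M.~Fuest, Blow-up profiles in quasilinear fully parabolic Keller--Segel systems, arXiv:1909.12244.
\bibitem{HR} J.~K.~Hale, G.~Raugel, Convergence in gradient-like systems with applications to PDE, \emph{Z. Angew. Math. Phys.} 43 (1992), 63--124.
\bibitem{HV} M.~A.~Herrero, J.~J.~L.~Vel\'azquez, A blow-up mechanism for a chemotaxis model, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997), 633--683.
\bibitem{JV} F.~James, N.~Vauchelet, Chemotaxis: from kinetic equations to aggregate dynamics, \emph{NoDEA Nonlinear Differential Equations Appl.} 20 (2013), 101--127.
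\bibitem{KS} E.~F.~Keller, L.~A.~Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theor. Biol.} 26 (1970), 399--415.
\bibitem{Lo} S.~\L ojasiewicz, \emph{Ensembles semi-analytiques}, lecture notes, IH\'ES, 1965.
\bibitem{LSV} S.~Luckhaus, Y.~Sugiyama, J.~J.~L.~Vel\'azquez, Measure valued solutions of the 2D Keller--Segel system, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 31--80.
\bibitem{Si} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.
\bibitem{Wi} M.~Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \emph{J. Math. Pures Appl.} 100 (2013), 748--767.
\bibitem{Zh} A.~Zhigun, Generalized global supersolutions with mass control for systems with taxis, \emph{SIAM J. Math. Anal.} 51 (2019), 2425--2443.
\end{thebibliography}

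\end{document}
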